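\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Stochastic Differential Games with Reflection\\ without Dynamic Programming or Penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\hskip4mm
Buckdahn and Li proved that the lower and upper values of a zero-sum stochastic differential game with a reflected BSDE as payoff are deterministic, and are the unique viscosity solutions of two Isaacs equations with obstacle. We give a short proof under the same assumptions. We apply Perron's method to minima and maxima of finitely many smooth functions, each of which comes with one move for one player. By switching between these moves the player secures the corresponding bound on the payoff, as a single It\^o computation shows. The comparison principle then gives determinism, continuity and the equation at once. The dynamic programming principle and the convergence of the penalized values are not used, and follow as corollaries.

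\section{Introduction}

Backward stochastic differential equations (BSDEs) with nonlinear generator go back to Pardoux and Peng~\cite{PP}, and their reflected version (RBSDEs) to El Karoui, Kapoudjian, Pardoux, Peng and Quenez~\cite{EKPPQ}. The link between zero-sum stochastic differential games and viscosity solutions of Isaacs equations is due to Fleming and Souganidis~\cite{FS}. Buckdahn and Li extended it to payoffs given by BSDEs in~\cite{BL1} and by RBSDEs in~\cite{BL}. Their controls may depend on the noise before the starting time, so the values $W$ and $U$ are at first only random variables. The main theorem of~\cite{BL} (Theorem 4.1 there, with Proposition 3.1 and Theorems 3.2 and 5.1) says that $W$ and $U$ are deterministic and continuous, and are the unique viscosity solutions of the lower and the upper obstacle problem.

The proof in~\cite{BL} has six parts: a Girsanov argument for determinism; a Lipschitz estimate for RBSDEs; the dynamic programming principle (DPP), followed by continuity in time; the subsolution property, through four auxiliary RBSDEs; the supersolution property, through penalization and the main theorem of~\cite{BL1}; and a comparison principle which joins the last two. The later treatments of reflected payoffs in this type of game that we know, such as~\cite{BL2} and Bayraktar and Yao~\cite{BY}, also establish a DPP first. So do the works on recursive games with state constraints by Xiao and Tian~\cite{XT} and by Buckdahn, Li and Li~\cite{BLL}.

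Here we prove the same theorem (Theorem~\ref{main}) keeping only the last of the six parts, which uniqueness requires in any case. The other five are replaced by one construction. An \emph{upper patchwork} is a minimum of finitely many smooth functions, each of which is a classical supersolution, for one fixed move of the minimizing player, wherever it is close to the minimum. Lower patchworks are defined symmetrically. A player who keeps a move as long as its function stays close to the patchwork, and then switches, secures the patchwork as a bound on the payoff. Hence $w^-\le W\le w^+$, where $w^+$ is the infimum of the upper patchworks and $w^-$ the supremum of the lower ones. Since one can always add a patch, $w^+$ is a viscosity subsolution and $w^-$ a supersolution. Comparison closes the gap.

Besides standard stochastic calculus we quote two results: the solvability of RBSDEs, without which the game is not defined, and the Crandall--Ishii lemma. No result on games and no estimate for RBSDEs is used, and the comparison principle is proved in full.

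The closest earlier work is that of S\^{\i}rbu~\cite{S1,S2}, which builds on the stochastic Perron method of Bayraktar and S\^{\i}rbu~\cite{BS}. The plan of enclosing the value between two Perron envelopes, with the DPP as a by-product, is theirs. The papers~\cite{S1,S2} treat feedback games whose payoff is the expectation of a bounded terminal function. Their semisolutions are defined by exact or approximate martingale inequalities, so the Perron step is itself a probabilistic argument about concatenated strategies. Patchworks are defined by pointwise inequalities. This makes the Perron step deterministic and confines the generator and the reflection to one computation (Lemma~\ref{ito}). Another route from the equation to the game, by regularizing viscosity solutions and adding noise, is due to \'Swi\c{e}ch~\cite{Sw}.

Several other devices are borrowed. The bump argument is Ishii's~\cite{I}, and piecewise smooth semisolutions appear in the Perron construction of Ekren, Touzi and Zhang~\cite{ETZ}. Finite minima of smooth functions, with one control for each, are used in the deterministic patchy feedbacks of Ancona and Bressan~\cite{AB}. Our switching rule is the hysteresis rule of adaptive control~\cite{MMG}. The It\^o computation is the one behind the comparison theorem of~\cite{EKPPQ}, and the weight in Section 5 is a variant of that of Barles, Buckdahn and Pardoux~\cite{BBP}.

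Section 2 states the two quoted results. Section 3 describes the game and shows that patchworks bound its value. Section 4 contains the main theorem and its corollaries, and Section 5 the comparison principle.

\section{Preliminaries}

Fix $T>0$. Let $B$ be the $d$-dimensional coordinate Brownian motion on the Wiener space $(\Omega,\cF,P)$, and let $(\cF_s)_{0\le s\le T}$ be its augmented filtration. We put $Q=[0,T]\times\R^n$. The symbols $D$ and $D^2$ denote derivatives in $x\in\R^n$, and $|\cdot|$ is the Euclidean norm of a vector or matrix.

\begin{lemma}[{\cite[Theorem 5.2]{EKPPQ}}]\label{rbsde}
Let $g(s,y,z)$ be progressively measurable and uniformly Lipschitz in $(y,z)\in\R\times\R^d$, with $E\int_t^T|g(s,0,0)|^2ds<\infty$. Let $S$ be continuous and adapted with $\sup_s|S_s|\in L^2$, and let $\xi\in L^2(\cF_T)$ satisfy $\xi\ge S_T$. Then there is a unique progressively measurable triple $(Y,Z,K)$ on $[t,T]$ such that
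\[
dY_s=-g(s,Y_s,Z_s)\,ds-dK_s+Z_s\,dB_s,\qquad Y_T=\xi,\qquad Y\ge S,\qquad \int_t^T(Y_s-S_s)\,dK_s=0,
\]
$K$ is continuous and nondecreasing, $K_t=0$, and $E[\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds+K_T^2]<\infty$.
\end{lemma}

Let $w$ be a real function on a relatively open subset $O$ of $[0,T)\times\R^n$, and let $q\in O$. We write $\bar J^+w(q)$ for the set of limits of $(\partial_t\varphi_m,D\varphi_m,D^2\varphi_m)(q_m)$, where $\varphi_m$ is smooth, $w-\varphi_m$ has a local maximum relative to $O$ at $q_m$, and $(q_m,w(q_m))\to(q,w(q))$. Local minima define $\bar J^-w(q)$.

\begin{lemma}[Crandall--Ishii]\label{CI}
Let $w_1$ be upper and $w_2$ lower semicontinuous on $O$, and let $j,k>0$. Suppose that
\[
w_1(t,x)-w_2(t',x')-\tfrac j2|x-x'|^2-\tfrac k2|t-t'|^2
\]
has a local maximum relative to $O\times O$ at $(t,x,t',x')$. Put $c=k(t-t')$ and $p=j(x-x')$. Then there are symmetric matrices $M,M'$ with $(c,p,M)\in\bar J^+w_1(t,x)$, $(c,p,M')\in\bar J^-w_2(t',x')$ and
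\[
\tr(\Sigma\Sigma^TM)-\tr(\Sigma'\Sigma'^TM')\le3j|\Sigma-\Sigma'|^2\qquad\text{for all }\Sigma,\Sigma'\in\R^{n\times d}.
\]
\end{lemma}

This is \cite[Theorem 3.2]{CIL} on the locally compact set $O$, with parameter $1/j$ and with the matrix inequality restricted to the space directions.

\section{The Game with Reflection and Bounds for Its Value}

Players I and II choose their actions in nonempty compact metric spaces $\sU$ and $\sV$. The data are
\[
(b,\sigma):Q\times\sU\times\sV\to\R^n\times\R^{n\times d},\quad
f:Q\times\R\times\R^d\times\sU\times\sV\to\R,\quad h:Q\to\R,\quad\Phi:\R^n\to\R.
\]
Throughout we make the following assumption, which is (H3.1)--(H3.2) of~\cite{BL}.

\medskip
\noindent{\bf (H)} The data are continuous. They are Lipschitz in $x$, and $f$ is Lipschitz in $(x,y,z)$, with a constant $L$ independent of the other variables. Moreover $h(T,\cdot)\le\Phi$.

\medskip
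\noindent In particular all the data have at most linear growth, uniformly in $(t,u,v)$.

Let $\mathcal U_{t,T}$ and $\mathcal V_{t,T}$ be the sets of $(\cF_s)$-progressively measurable processes on $[t,T]$ with values in $\sU$ and $\sV$. Two controls \emph{agree up to} a stopping time $\tau\in[t,T]$ if they are equal $ds\,dP$-a.e.\ on $\{(s,\omega):t\le s\le\tau(\omega)\}$. A \emph{strategy} of Player II is a map $\beta:\mathcal U_{t,T}\to\mathcal V_{t,T}$ such that $\beta(u)$ and $\beta(u')$ agree up to any stopping time up to which $u$ and $u'$ agree. These maps form the set $\mathcal B_{t,T}$. The set $\mathcal A_{t,T}$ of strategies of Player I is defined in the same way.

Given $(t,x)\in Q$ and controls $u,v$, the state $X=X^{u,v}$ is the solution of
\[
dX_s=b(s,X_s,u_s,v_s)\,ds+\sigma(s,X_s,u_s,v_s)\,dB_s,\qquad X_t=x.
\]
As usual, $E[\sup_s|X_s|^p\,|\,\cF_t]\le C_p(1+|x|^p)$ for $p\ge2$, uniformly in the controls. Two pairs of controls which agree up to $\tau$ give the same state on $[t,\tau]$. Lemma~\ref{rbsde} provides the solution of
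\begin{equation}\label{Y}
\begin{gathered}
dY_s=-f(s,X_s,Y_s,Z_s,u_s,v_s)\,ds-dK_s+Z_s\,dB_s,\qquad Y_T=\Phi(X_T),\\
Y_s\ge h(s,X_s),\qquad\int_t^T\big(Y_s-h(s,X_s)\big)\,dK_s=0.
\end{gathered}
\end{equation}
The payoff is $J(t,x;u,v)=Y_t$. The lower and upper values are
\[
W(t,x)=\essinf_{\beta\in\mathcal B_{t,T}}\ \esssup_{u\in\mathcal U_{t,T}}J(t,x;u,\beta(u)),\qquad
U(t,x)=\esssup_{\alpha\in\mathcal A_{t,T}}\ \essinf_{v\in\mathcal V_{t,T}}J(t,x;\alpha(v),v).
\]
We work with $W$. The changes needed for $U$ are listed in the proof of Theorem~\ref{main}.

With $b$ and $\sigma$ evaluated at $(t,x,u,v)$, set
\[
H^{u,v}(t,x,y,p,M)=\tfrac12\tr(\sigma\sigma^TM)+p\cdot b+f(t,x,y,p\sigma,u,v),
\]
and for $\varphi\in C^2(Q)$ set
\[
\cL^{u,v}\varphi=\partial_t\varphi+H^{u,v}(\cdot,\varphi,D\varphi,D^2\varphi),\qquad
F^{u,v}\varphi=\max\{h-\varphi,\ \cL^{u,v}\varphi\}.
\]
A \emph{patch} is a function $\varphi\in C^2(Q)$ such that $D\varphi$ and $D^2\varphi$ are bounded and $\partial_t\varphi$ has at most linear growth. A \emph{move of Player I} is a set $\{\bar u\}\times\sV$ with $\bar u\in\sU$. A \emph{move of Player II} is the graph $\{(u,\psi(u)):u\in\sU\}$ of a Borel map $\psi:\sU\to\sV$.

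\begin{definition}
An \emph{upper patchwork} is a minimum $w=\min_{i\le N}\varphi_i$ of finitely many patches, given together with moves $\Gamma_1,\dots,\Gamma_N$ of Player II and a margin $\eta>0$, such that $w(T,\cdot)\ge\Phi$ and
\begin{equation}\label{patch}
F^{u,v}\varphi_i\le0\quad\text{on }\{|\varphi_i-w|\le\eta\},\qquad\text{for all }i\le N\text{ and }(u,v)\in\Gamma_i.
\end{equation}
A \emph{lower patchwork} is defined likewise, with $w=\max_{i\le N}\varphi_i$, moves of Player I, $w(T,\cdot)\le\Phi$, and $F^{u,v}\varphi_i\ge0$ in \eqref{patch}. We put
\[
w^+=\inf\{w:w\text{ is an upper patchwork}\},\qquad w^-=\sup\{w:w\text{ is a lower patchwork}\}.
\]
\end{definition}

Adding patches or decreasing $\eta$ can only shrink the sets $\{|\varphi_i-w|\le\eta\}$. So a finite minimum of upper patchworks is an upper patchwork, and a finite maximum of lower patchworks is a lower patchwork.

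\begin{lemma}\label{one}
There exist an upper patchwork $\varphi^+$ and a lower patchwork $\varphi^-$, each consisting of one patch. Moreover $w^+(T,\cdot)=w^-(T,\cdot)=\Phi$.
\end{lemma}

\begin{proof}
Fix $x_0\in\R^n$ and $\eps>0$. For $\lambda>0$ put
\[
\rho(x)=(|x-x_0|^2+\eps^2)^{1/2},\qquad\kappa(t,x)=(L+1)e^{\lambda(T-t)}\rho(x),\qquad\varphi^\pm=\Phi(x_0)\pm\kappa.
\]
These are patches, and $\varphi^-(T,\cdot)\le\Phi\le\varphi^+(T,\cdot)$. With constants independent of $\lambda,u,v$ we have $|D\rho|\le1$, $|D^2\rho|\le C/\rho$ and $1+|x|\le C\rho$, and therefore $|H^{u,v}(\cdot,\varphi^\pm,D\varphi^\pm,D^2\varphi^\pm)|\le C'\kappa$. Since $\partial_t\varphi^\pm=\mp\lambda\kappa$, we get $\cL^{u,v}\varphi^+\le0\le\cL^{u,v}\varphi^-$ for all $(u,v)$ once $\lambda\ge C'$.

Next, $h(\cdot,x_0)$ is continuous and $h(T,x_0)\le\Phi(x_0)$. So for large $\lambda$ we have $h(t,x_0)\le\Phi(x_0)+\eps e^{\lambda(T-t)}$ on $[0,T]$, and then $h(t,x)\le h(t,x_0)+L\rho(x)\le\varphi^+(t,x)$. Thus $\varphi^+$ and $\varphi^-$ are patchworks, with arbitrary moves. Finally $\varphi^\pm(T,x_0)=\Phi(x_0)\pm(L+1)\eps$, where $x_0$ and $\eps$ are arbitrary.
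\end{proof}

We now explain how to play a patchwork $w$ of either kind from $(t,x)$. For a continuous path $X$ on $[t,T]$ put $\tau_0=t$ and
\[
i_k=\min\{i:\varphi_i(\tau_k,X_{\tau_k})=w(\tau_k,X_{\tau_k})\},\qquad
\tau_{k+1}=T\wedge\inf\{s\ge\tau_k:|\varphi_{i_k}-w|(s,X_s)\ge\eta\}.
\]
The $N$ functions $s\mapsto(\varphi_i-w)(s,X_s)$ are uniformly continuous, so $\tau_k=T$ for all large $k$. The path up to time $s$ determines whether $\tau_k\le s$, and in that case it determines $\tau_k$ and $i_k$. For a continuous adapted process $X$, the $\tau_k(X)$ are stopping times and $i_k(X)$ is $\cF_{\tau_k}$-measurable. We say that a pair of controls $(u,v)$ \emph{obeys} $w$ if, for $X=X^{u,v}$ and every $k$,
\[
(u_s,v_s)\in\Gamma_{i_k}\qquad ds\,dP\text{-a.e.\ on }\{\tau_k\le s<\tau_{k+1}\}.
\]

\begin{lemma}\label{ito}
If $(u,v)$ obeys an upper patchwork $w$, then $J(t,x;u,v)\le w(t,x)$ a.s. If it obeys a lower patchwork $w$, then $J(t,x;u,v)\ge w(t,x)$ a.s.
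\end{lemma}

\begin{proof}
Upper signs refer to upper patchworks. On $[\tau_k,\tau_{k+1}]$ write $\varphi=\varphi_{i_k}$, evaluate all functions along $(s,X_s,u_s,v_s)$, and put $\Delta=\pm(Y-\varphi)$ and $\zeta=\pm(Z-D\varphi\,\sigma)$. By \eqref{Y} and It\^o's formula,
\begin{equation}\label{delta}
d\Delta=\gamma\,ds\mp\big(\cL^{u,v}\varphi\,ds+dK\big)+\zeta\,dB,\qquad|\gamma|\le L(|\Delta|+|\zeta|),
\end{equation}
where $\gamma$ is a difference of two values of $f$. On $\{\Delta>0\}$ the middle term, with its sign, is nonnegative:
\begin{itemize}
\item In the upper case \eqref{patch} gives $\cL^{u,v}\varphi\le0$ and $Y>\varphi\ge h$, so that $dK=0$.
\item In the lower case $\varphi>Y\ge h$, so $F^{u,v}\varphi\ge0$ forces $\cL^{u,v}\varphi\ge0$. Also $dK\ge0$.
\end{itemize}
Let $\mu=2L+L^2$. It\^o's formula for the square of the positive part gives
\[
d\big(e^{\mu s}(\Delta^+)^2\big)\ge e^{\mu s}\mathbf 1_{\{\Delta>0\}}\big[\mu\Delta^2-2L\Delta(\Delta+|\zeta|)+|\zeta|^2\big]ds+2e^{\mu s}\Delta^+\zeta\,dB.
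\]
The bracket equals $(L\Delta-|\zeta|)^2\ge0$. The stochastic integral has mean zero, because $\sup|\Delta|$ and $(\int|\zeta|^2ds)^{1/2}$ are in $L^2$. Now consider
\[
R_s=e^{\mu s}\Big(\big[\pm(Y_s-w(s,X_s))\big]^+\Big)^2.
\]
We have $e^{\mu s}(\Delta_s^+)^2\le R_s$ on $[\tau_k,\tau_{k+1}]$, with equality at $\tau_k$. Hence $ER_{\tau_k}\le ER_{\tau_{k+1}}$ for every $k$. As $\sup_sR_s$ is integrable, dominated convergence gives $ER_t\le ER_T=0$.
\end{proof}

Each player can enforce obedience, by constructing the play one switch at a time.

\begin{lemma}\label{play}
{\rm(i)} For an upper patchwork $w$ there is $\beta\in\mathcal B_{t,T}$ such that $(u,\beta(u))$ obeys $w$ for all $u\in\mathcal U_{t,T}$.

{\rm(ii)} For a lower patchwork $w$ and any $\beta\in\mathcal B_{t,T}$ there is $u\in\mathcal U_{t,T}$ such that $(u,\beta(u))$ obeys $w$.
\end{lemma}

\begin{proof}
To every progressively measurable process $\iota$ with values in $\{1,\dots,N\}$ we attach a pair of controls. In (i), where $\Gamma_i$ is the graph of $\psi_i$, we fix $u$ and take $(u_s,\psi_{\iota_s}(u_s))_{s}$. In (ii), where $\Gamma_i=\{\bar u_i\}\times\sV$, we take $(\bar u_\iota,\beta(\bar u_\iota))$. In both cases the pair lies in $\Gamma_{\iota_s}$ at time $s$. Let $X[\iota]$ be its state. If $\iota$ and $\iota'$ agree up to a stopping time, then $X[\iota]=X[\iota']$ up to that time.

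The index $i_0$ depends only on $(t,x)$. Put $\theta_0=t$, $\iota^0\equiv i_0$, and for $k\ge1$
\[
\theta_k=\tau_k(X[\iota^{k-1}]),\qquad
\iota^k_s=\begin{cases}\iota^{k-1}_s,&s<\theta_k,\\ i_k(X[\iota^{k-1}]),&s\ge\theta_k.\end{cases}
\]
If $\iota'$ agrees with $\iota^{k-1}$ up to $\theta_k$, then $X[\iota']$ has the same $\tau_k$ and $i_k$ as $X[\iota^{k-1}]$. Taking $\iota'=\iota^k$ gives $\theta_{k+1}\ge\theta_k$. Therefore $\iota=\liminf_k\iota^k$ agrees with $\iota^{k-1}$ up to $\theta_k$ for every $k$. Taking $\iota'=\iota$, we find that $\tau_k(X[\iota])=\theta_k$ and that $\iota=i_k(X[\iota])$ on $[\theta_k,\theta_{k+1})$. So the pair attached to $\iota$ obeys $w$. This proves (ii).

In (i) define $\beta(u)_s=\psi_{\iota_s}(u_s)$, and let $u,u'$ agree up to $\tau$. The value $\iota^k_s$ is determined by $\iota^{k-1}_s$ and the path of $X[\iota^{k-1}]$ on $[t,s]$. By induction on $k$, the processes $\iota^k$ built from $u$ and from $u'$ coincide a.s.\ on $[t,\tau]$. Hence $\beta(u)$ and $\beta(u')$ agree up to $\tau$, and $\beta$ is a strategy.
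\end{proof}

\begin{proposition}\label{sandwich}
For every $(t,x)\in Q$ we have $w^-(t,x)\le W(t,x)\le w^+(t,x)$ a.s. In particular $\varphi^-\le w^-\le w^+\le\varphi^+$, so $w^-$ and $w^+$ are finite and have at most linear growth.
\end{proposition}

\begin{proof}
By Lemmas~\ref{ito} and~\ref{play}, $W(t,x)\le w(t,x)$ a.s.\ for each upper patchwork, and $W(t,x)\ge w(t,x)$ a.s.\ for each lower one. Apply this to sequences of patchworks whose values at $(t,x)$ tend to $w^\pm(t,x)$.
\end{proof}

\section{Isaacs Equations with Obstacle: Existence}

Let $H^-=\sup_{u\in\sU}\inf_{v\in\sV}H^{u,v}$ and $H^+=\inf_{v\in\sV}\sup_{u\in\sU}H^{u,v}$. For $H=H^-$ or $H=H^+$ consider
\begin{equation}\label{isaacs}
\min\big\{w-h,\ -\partial_tw-H(t,x,w,Dw,D^2w)\big\}=0\quad\text{on }[0,T)\times\R^n,\qquad w(T,\cdot)=\Phi.
\end{equation}

\begin{definition}
An upper semicontinuous $w:Q\to\R$ is a \emph{viscosity subsolution} of \eqref{isaacs} if $w(T,\cdot)\le\Phi$ and
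\[
\min\big\{w-h,\ -\partial_t\varphi-H(\cdot,w,D\varphi,D^2\varphi)\big\}(q)\le0
\]
whenever $\varphi\in C^3(Q)$ and $w-\varphi$ has a local maximum at $q\in[0,T)\times\R^n$. A \emph{viscosity supersolution} is defined with lower semicontinuity, local minima and the reverse inequalities. A \emph{viscosity solution} is both.
\end{definition}

A cut-off shows that nothing changes if the test functions must have bounded derivatives, as in~\cite{BL}. Following~\cite{BBP,BL}, let $\Theta$ be the class of functions $w:Q\to\R$ such that, for some $A>0$,
\[
w(t,x)\exp\big\{-A[\log(1+|x|^2)]^2\big\}\to0\quad\text{as }|x|\to\infty,\text{ uniformly in }t.
\]

\begin{theorem}\label{main}
Assume {\rm(H)}. For each $(t,x)$ the random variables $W(t,x)$ and $U(t,x)$ are a.s.\ constant. The resulting functions $W$ and $U$ are continuous and have at most linear growth. They are viscosity solutions of \eqref{isaacs} with $H=H^-$ and $H=H^+$ respectively, and they are the only ones in $\Theta$.
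\end{theorem}

The remaining step involves no probability.

\begin{proposition}\label{perron}
For $H=H^-$, the function $w^+$ is a viscosity subsolution of \eqref{isaacs} and $w^-$ is a viscosity supersolution.
\end{proposition}

\begin{proof}
As an infimum of continuous functions, $w^+$ is upper semicontinuous. Its terminal value is given by Lemma~\ref{one}. Suppose that the subsolution inequality fails for a test function $\varphi$ at $q_0=(t_0,x_0)$, $t_0<T$. Adding a constant and $|q-q_0|^4$ to $\varphi$, we may assume that $\varphi(q_0)=w^+(q_0)$ and that the local maximum is strict. The failure means that for some $c>0$
\[
\sup_u\inf_vF^{u,v}\varphi(q_0)<-c.
\]

\emph{The move.} The open sets $\{u:F^{u,v}\varphi(q_0)<-c\}$, $v\in\sV$, cover $\sU$. Take a finite subcover, corresponding to $v_1,\dots,v_l$, and let $\psi(u)$ be the first $v_j$ whose set contains $u$. The graph $\Gamma$ of $\psi$ is a move of Player II, and $F^{u,v}\varphi(q_0)<-c$ on $\Gamma$.

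\emph{The patch.} Write $Q_r=\{q\in Q:|q-q_0|<r\}$. By continuity, which is uniform in $(u,v)$, there are $r,\eta_0>0$ such that $t_0+2r<T$, $\varphi>w^+$ on $\overline{Q_{2r}}\setminus\{q_0\}$, and
\begin{equation}\label{local}
F^{u,v}(\varphi-\eta)\le0\quad\text{on }Q_r,\qquad\text{for }(u,v)\in\Gamma,\ 0\le\eta\le\eta_0.
\end{equation}
Take a smooth $\pi:Q\to[0,1]$ equal to $1$ on $Q_r$ and to $0$ outside $Q_{2r}$, and replace $\varphi$ by $\pi\varphi+(1-\pi)(\varphi^++1)$, with $\varphi^+$ from Lemma~\ref{one}. Now $\varphi$ is a patch, \eqref{local} still holds, $\varphi>w^+$ on $Q\setminus\{q_0\}$, and $\varphi=\varphi^++1$ outside $Q_{2r}$.

\emph{The contradiction.} As $w$ ranges over the upper patchworks, the open sets $\{w<\varphi\}$ cover the compact set $\overline{Q_{2r}}\setminus Q_r$. Let $w$ now be the minimum of $\varphi^+$ and the patchworks of a finite subcover. It is an upper patchwork, and
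\[
\varphi>w+2\eta\quad\text{on }Q\setminus Q_r
\]
for some $\eta\in(0,\eta_0]$ smaller than its margin. Add to $w$ the patch $\varphi-\eta$ with the move $\Gamma$, and put $\tilde w=\min\{w,\varphi-\eta\}$. Outside $Q_r$, and in particular at time $T$, we have $\tilde w=w$ and $(\varphi-\eta)-\tilde w>\eta$. So \eqref{patch} for the new patch follows from \eqref{local}, and $\tilde w$ is an upper patchwork with margin $\eta$. But $\tilde w(q_0)\le w^+(q_0)-\eta$, which contradicts the definition of $w^+$.

If the supersolution inequality fails for $w^-$, then $\sup_u\inf_vF^{u,v}\varphi(q_0)>c$ for some $c>0$ and some $\varphi$ touching $w^-$ strictly from below at $q_0$. Hence $F^{u,v}\varphi(q_0)>c$ on a move $\Gamma=\{\bar u\}\times\sV$ of Player I. The last two steps apply with the inequalities reversed, with maxima for minima, and with $\varphi^--1$ and $\varphi+\eta$ in place of $\varphi^++1$ and $\varphi-\eta$.
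\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The functions $w^\pm$ belong to $\Theta$. Proposition~\ref{perron} and Theorem~\ref{comparison} below give $w^+\le w^-$. With Proposition~\ref{sandwich} we obtain
\[
w^-(t,x)=W(t,x)=w^+(t,x)\quad\text{a.s.},\qquad(t,x)\in Q.
\]
So $W$ is deterministic, has at most linear growth, is upper and lower semicontinuous, and is a sub- and a supersolution. Uniqueness follows from Theorem~\ref{comparison}.

For $U$, take as moves of Player II the sets $\sU\times\{\bar v\}$, and as moves of Player I the sets $\{(\psi(v),v):v\in\sV\}$ with $\psi:\sV\to\sU$ Borel. Lemmas~\ref{one} and~\ref{ito} do not depend on the form of the moves. Lemma~\ref{play}, with the players exchanged, gives for a lower patchwork a strategy $\alpha$ such that every $(\alpha(v),v)$ obeys it. For an upper patchwork and any $\alpha$, it gives a control $v$ such that $(\alpha(v),v)$ obeys it. So $U$ lies between the new envelopes. In Proposition~\ref{perron} only the choice of the move changes: $\inf_v\sup_uF^{u,v}\varphi(q_0)<-c$ yields $\bar v$, and $\inf_v\sup_uF^{u,v}\varphi(q_0)>c$ yields $\psi$ through a finite cover of $\sV$. Theorem~\ref{comparison} for $H^+$ finishes the proof.
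\end{proof}

\begin{remark}
Because $H^-\le H^+$, the function $U$ is a supersolution of the equation solved by $W$. Thus $W\le U$, and $W=U$ when $H^-=H^+$.
\end{remark}

Two further results of~\cite{BL} now follow from Section 3. We state them for $W$; the proofs for $U$ are the same. For $t<r\le T$, let $G^{t,x;u,v}_{t,r}[\xi]$ be the value $Y_t$ when \eqref{Y} is solved on $[t,r]$ with $Y_r=\xi$.

\begin{corollary}[DPP]
For $0\le t<r\le T$ and $x\in\R^n$,
\[
W(t,x)=\essinf_{\beta\in\mathcal B_{t,r}}\ \esssup_{u\in\mathcal U_{t,r}}\ G^{t,x;u,\beta(u)}_{t,r}\big[W(r,X_r^{u,\beta(u)})\big]\quad\text{a.s.}
\]
\end{corollary}

\begin{proof}
The function $W(r,\cdot)$ is continuous, has at most linear growth and dominates $h(r,\cdot)$, so the right side is defined. At time $r$ every upper patchwork lies above $W$ and every lower one below it. The proofs of Lemmas~\ref{ito} and~\ref{play} therefore apply with $(r,W(r,\cdot))$ in place of $(T,\Phi)$. They put the right side between $w^-(t,x)$ and $w^+(t,x)$.
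\end{proof}

\begin{corollary}[Penalization]
Let $W_m$ be the lower value obtained when the second line of \eqref{Y} is replaced by $dK_s=m(h(s,X_s)-Y_s)^+ds$. Then $W_m(t,x)\le W(t,x)$ a.s., and $W_m(t,x)\to W(t,x)$ in $L^\infty$ as $m\to\infty$.
\end{corollary}

\begin{proof}
The upper case of Lemma~\ref{ito} is unchanged, so $W_m\le w^+=W$. In the lower case, on $\{\Delta>0\}$ either $\cL^{u,v}\varphi\ge0$, or $\varphi\le h$ and then $dK\ge m\Delta\,ds$. In both situations
\[
2\Delta\,(\cL^{u,v}\varphi\,ds+dK)\ge-\frac{(\cL^{u,v}\varphi)^2}{2m}\,ds.
\]
Since $\cL^{u,v}\varphi_i$ has polynomial growth, the same computation conditioned on $\cF_t$ gives $R_t\le C/m$, with $C$ independent of $m$ and of the controls. Hence $W_m(t,x)\ge w(t,x)-\sqrt{C/m}$ for each lower patchwork $w$, and $w(t,x)$ can be taken arbitrarily close to $W(t,x)$.
\end{proof}

\section{Isaacs Equations with Obstacle: Uniqueness}

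It remains to prove the comparison principle. We use the standard doubling of variables, with a weight adapted to $\Theta$. The argument is independent of the game.

\begin{theorem}\label{comparison}
Assume {\rm(H)} and let $H=H^-$ or $H=H^+$. If $w_1\in\Theta$ is a viscosity subsolution and $w_2\in\Theta$ a viscosity supersolution of \eqref{isaacs}, then $w_1\le w_2$ on $Q$.
\end{theorem}

\begin{proof}
Multiply $w_1,w_2,h$ by $e^{Lt}$ and $\Phi$ by $e^{LT}$. This replaces $f$ by $e^{Lt}f(t,x,e^{-Lt}y,e^{-Lt}z,u,v)-Ly$. After enlarging $L$, we may thus assume that $f$ is nonincreasing in $y$.

\emph{Step 1: the weight.} Put $\ell(x)=1+\log(1+|x|^2)$, and choose $A\ge1$ such that $w_1e^{-A\ell^2}$ and $w_2e^{-A\ell^2}$ tend to $0$ as $|x|\to\infty$, uniformly in $t$. The functions $(1+|x|)|D\ell|$ and $(1+|x|)^2|D^2\ell|$ are bounded. So there is $\lambda>1$ such that, for every $a\ge1$ and all $(t,x,u,v)$, the function $\chi=e^{a\ell^2}$ satisfies
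\[
\tfrac12|\sigma|^2|D^2\chi|+(|b|+L|\sigma|)|D\chi|\le(\lambda-1)a^2\ell^2\chi.
\]
Let $\delta=1/(\lambda A)$. We shall show that if $w_1\le w_2$ at a time $r\in(0,T]$, then $w_1\le w_2$ on the strip $S=\{(t,x)\in Q:r-\delta<t\le r\}$. Starting from $r=T$, finitely many such steps cover $Q$.

On $S$ take $a=a(t)=1/(\lambda(t-r+\delta))$. Then $a\ge A$ and $a'=-\lambda a^2$, so
\begin{equation}\label{weight}
\partial_t\chi+\tfrac12|\sigma|^2|D^2\chi|+(|b|+L|\sigma|)|D\chi|\le-1.
\end{equation}
Suppose that $w_1>w_2$ somewhere in $S$. Fix $\eps>0$ so small that $\hat w=w_1-\eps\chi$ satisfies $m:=\sup_S(\hat w-w_2)>0$. The function $\hat w-w_2$ is upper semicontinuous, and it tends to $-\infty$ in $S$ as $|x|\to\infty$ or $t\downarrow r-\delta$. Hence $\{\hat w\ge w_2\}$ is a compact subset of $S$, and $m<\infty$. Let $\Lambda$ be a compact neighbourhood of this set in $S$.

\emph{Step 2: doubling.} For $k\ge j\ge1$ let $q=(t,x)$ and $q'=(t',x')$ maximize
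\[
\hat w(q)-w_2(q')-\tfrac j2|x-x'|^2-\tfrac k2|t-t'|^2
\]
over $\Lambda\times\Lambda$. Put $p=j(x-x')$ and $y=w_2(q')$. The maximum is at least $m$, so
\[
\min_\Lambda w_2\le y\le\hat w(q)-m\le\max_\Lambda\hat w,\qquad j|x-x'|^2+k|t-t'|^2\le C,
\]
with $C$ independent of $j$ and $k$. For fixed $j$, the quantities $x',y,p$ stay bounded as $k\to\infty$, while $t-t'\to0$. By uniform continuity on compact sets we can fix $k=k_j\ge j$ such that, for all $(u,v)$, replacing the first argument $t'$ by $t$ changes each of
\[
b':=b(t',x',u,v),\qquad\sigma':=\sigma(t',x',u,v),\qquad f(t',x',y,p\sigma',u,v)
\]
by at most $1/j$.

Let $j\to\infty$ along a subsequence for which $q$ and $q'$ converge, necessarily to the same point $\bar q$. By semicontinuity, $\limsup(\hat w(q)-w_2(q'))\le(\hat w-w_2)(\bar q)\le m$. As the maximum is at least $m$, it follows that $j|x-x'|^2\to0$ and $(\hat w-w_2)(\bar q)=m$. In particular the time coordinate of $\bar q$ is less than $r$. So for large $j$ both $q$ and $q'$ lie in the interior of $\Lambda$ relative to $[0,T)\times\R^n$.

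\emph{Step 3: the viscosity inequalities.} Lemma~\ref{CI} gives $(c,p,M)\in\bar J^+\hat w(q)$ and $(c,p,M')\in\bar J^-w_2(q')$. Since $H$ and $h$ are continuous, the viscosity inequalities pass to such limits. For $w_2$ they read
\begin{equation}\label{super}
y\ge h(q'),\qquad c+H(q',y,p,M')\le0.
\end{equation}
Therefore $w_1(q)\ge y+m\ge h(q')+m>h(q)$ for large $j$, and the inequality for $w_1=\hat w+\eps\chi$ becomes
\[
c+\eps\partial_t\chi(q)+H\big(q,w_1(q),p+\eps D\chi(q),M+\eps D^2\chi(q)\big)\ge0.
\]
By \eqref{weight} and the monotonicity of $f$, this implies $c+H(q,y,p,M)\ge\eps$. We subtract \eqref{super}. A difference of two values of $H$ is at most the supremum over $(u,v)$ of the corresponding differences of $H^{u,v}$. Writing $b,\sigma$ for the values at $(t,x,u,v)$, we obtain
\[
\eps\le\sup_{u,v}\Big\{\tfrac32j|\sigma-\sigma'|^2+|p|\big(|b-b'|+L|\sigma-\sigma'|\big)\Big\}+L|x-x'|+\frac1j.
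\]
Both $|b-b'|$ and $|\sigma-\sigma'|$ are at most $L|x-x'|+1/j$. So the right side is at most $C(j|x-x'|^2+|x-x'|+1/j)$, which tends to $0$. This contradicts $\eps>0$.
\end{proof}

\end{document}
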